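\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}

\title{Simple Tariffs Extract Surplus at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bundling lets a multi-product firm capture nearly all of the welfare when the customer's total valuation is concentrated. Without such an assumption, simple pricing schemes are known to earn a constant fraction of the optimal profit. We prove a guarantee that is distribution-free and also tends to 100\%, at the best possible rate up to a constant.

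Let the customer have additive, independent valuations, and let the distributions and production costs be arbitrary. We show that if any randomized mechanism earns a $1-\ve$ fraction of the welfare, then a deterministic menu of at most $\log_2\log_2(1/\ve)$ two-part tariffs earns a $1-50\ve$ fraction. This number of tariffs is optimal up to a constant factor. With any number of customers, separate auctions with an entry fee earn a $1-O(\ve\log(1/\ve))$ fraction whenever some Bayesian mechanism earns $1-\ve$.

We also find the exact rate in the many-item limit of Armstrong and of Bakos and Brynjolfsson. With $n$ IID items, the optimal mechanism falls short of the welfare by $(\sigma_*+o(1))\sqrt{n\ln n}$ for an explicit $\sigma_*$, and a single tariff matches it. All of these results rest on new lower bounds for the information rent of an arbitrary mechanism.
\end{abstract}

\section{Introduction}

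A firm produces $n$ items at known costs and offers them to a customer with private, additive, independent valuations. If it could observe the valuations, it would earn the expected welfare $W$. Since it cannot, its profit falls short of $W$ by a \emph{gap}, made up of the surplus left to the customer and the losses from inefficient trade. We ask how small the gap can be made, and how simple a mechanism can make it that small.

\citet{Arm99} and \citet{BB99} showed that bundling makes the relative gap vanish when there are many comparable items. \citet{MS21} studied high production costs through \emph{Pure Bundling with Disposal for Cost} (PBDC), in which the customer buys the grand bundle and may return any item for its cost. They proved two guarantees. First, PBDC earns at least $(1-6\nu^{2/3})W$, where $\nu$ is the coefficient of variation of the realized welfare. Second, either PBDC or separate sales earns $1/5.2$ of the optimal profit.

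The first guarantee can approach 100\%, but only under a sufficient condition, and it does not say whether another mechanism would approach 100\% much faster. The second needs no condition, but its constant cannot be raised above $1/2.11$ \citep{Hua26}.

For an example, take $n$ costless items with valuations uniform on $[1,2]$. Add one item worth a very large amount $H$ with probability $n/H$, and $0$ otherwise. Then $W=2.5n$ and $\nu$ is huge. Separate sales earn $2n$, and bundling earns about $1.5n$. Yet the firm can earn almost all of $W$ by charging an entry fee slightly below $1.5n$, pricing the last item at $H$, and giving the others away. Here the right mechanism is easy to guess. In general the optimal mechanism may need a continuum of lotteries \citep{DDT17}, and one might fear that such complexity is sometimes what brings the firm close to $W$. We show that it is not.

\subsection{Outline of Theoretical Results}

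A \emph{two-part tariff} charges an entry fee and then a price for each item taken. It is PBDC with refunds that may differ from costs, an extension suggested by \citet{MS21}. A menu of tariffs is the familiar list of subscription plans, in which higher fees buy lower prices.

Our main result, Theorem~\ref{thm:main}, says that on every instance the gap of the best menu of tariffs is at most $50$ times the gap of the optimal randomized mechanism. If the latter gap is $\ve W$, then $\log_2\log_2(1/\ve)$ tariffs suffice, however many items there are. Theorem~\ref{thm:tiers} shows that this order is necessary. A single tariff loses at most a further factor $O(\log(1/\ve))$ (Theorem~\ref{thm:single}), and a guarantee of the same order holds with any number of customers (Theorem~\ref{thm:multi}).

For IID items we obtain the exact constant (Theorem~\ref{thm:iid}). The optimal relative gap has order $\sqrt{\ln n/n}$, whereas the bound through $\nu$ gives $n^{-1/3}$. If valuations have positive density just above cost, then no mechanism improves on PBDC even in the leading constant of the gap.

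The main difficulty is to bound the gap of an \emph{arbitrary} mechanism from below. Suppose that a mechanism rarely withholds an item once its valuation exceeds some threshold. This remains true when the other valuations are shifted downward, provided that the shift has small relative entropy. Incentive compatibility then makes the customer's utility fall along the shift, and individual rationality bounds the total fall by the information rent. The largest such shift is measured by the same Chernoff bound that tells the firm how to set an entry fee. We apply this argument at all scales of probability at once, with one tariff for each scale.

\subsection{Further Related Work}

Constant-factor guarantees for separate sales and bundling grew out of \citet{HN17}, \citet{LY13} and \citet{BILW20}. Without costs, the factor was recently improved to $3$ by \citet{GH26} and to $2.645$ by \citet{Hua26}. Guarantees of this kind do not control the gap when it is small. Huang's proof is related to ours, since it also bounds the uncollected value by changing one coordinate at a time. For regular items, his bound is half the mean absolute difference between two draws of the total valuation, which has order $\sqrt n$ for IID items of finite variance.

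The closest result on the gap itself is due to \citet{FII24}. They fix the number of items and let the firm observe $n$ signals, so that its posterior is asymptotically Gaussian. They show that bundling and the optimal mechanism have asymptotically equal gaps, of order $\sqrt{\ln n/n}$. Theorem~\ref{thm:iid} is a many-item counterpart of their result. Our other theorems involve no limit.

Tariffs and menus of tariffs are classical \citep{Wil93,Arm99}, and further results on large-scale bundling appear in \citet{Abd19} and \citet{AAR21}. Our shifts can be viewed as dual flows in the sense of \citet{DDT17} and \citet{CDW16}. Entry fees for several customers were used by \citet{Yao15}, and we borrow the device of letting non-entrants influence the auctions from the ``ghost bidders'' of \citet{DFLSV20}. Lemma~\ref{lem:mix} is in the spirit of reverse hypercontractivity \citep{MOS13}.

\subsection{Preliminaries}

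Item $i$ has cost $c_i\ge0$ and valuation $x_i\ge0$. The valuations are independent and have finite means. We work with the net valuations $X_i=x_i-c_i$, which can be negative. Let $X_i$ have law $P_i$ and CDF $F_i$, and write $P=\prod_iP_i$. Let $\mu_i=\bE X_i^+$, and assume $W=\sum_i\mu_i>0$.

A \emph{mechanism} assigns to each type $X$ in the product of the supports an allocation $q(X)\in[0,1]^n$ and a payment $t(X)$, the latter measured net of production costs. It must be incentive compatible and individually rational. Its profit is $\bE\,t(X)$, and its \emph{gap} is
\[
W-\bE\,t(X)=R+L,\qquad R=\bE[X\cdot q(X)-t(X)],\qquad L=\sum_i\bE[X_i^+-X_iq_i(X)].
\]
We call $R\ge0$ the \emph{rent} and $L\ge0$ the \emph{welfare loss}.

\begin{definition}
A \emph{tariff} has a fee $f\ge0$ and markups $p_1,\dots,p_n\in[0,\infty]$. It sells a nonempty set $S$ for $f+\sum_{i\in S}(c_i+p_i)$. Facing a \emph{menu} of tariffs, the customer chooses one of them or leaves, breaking ties in the firm's favor. A menu is \emph{nested} if it can be ordered so that the fees are nonincreasing and the markups of each item are nondecreasing.
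\end{definition}

PBDC is the tariff with zero markups, and separate sales is the tariff with zero fee.

\section{Distribution-dependent Guarantee}\label{sec:iid}

We begin with the classical limit. All proofs are in the Supplementary Materials.

\begin{theorem}\label{thm:iid}
Let $X_1,\dots,X_n$ be IID copies of a fixed $X$ with $0<\bE(X^+)^2<\infty$. Let $p_*=\inf\{s>0:\bP[0<X\le s]>0\}$, and let $\sigma_*$ be the standard deviation of $(X-p_*)^+$. As $n\to\infty$, the optimal profit over all mechanisms is
\[
W-(\sigma_*+o(1))\sqrt{n\ln n}.
\]
A single tariff with markup $p_*$ on every item earns a profit of the same form.
\end{theorem}

When $p_*=0$, this tariff is PBDC. When no valuations lie just above cost, the tariff instead raises the refund to the lowest valuation at which trade is profitable.

\section{Distribution-free Guarantee}\label{sec:free}

\begin{theorem}\label{thm:main}
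Let $0<\ve\le1/50$. On any instance where some mechanism earns at least $(1-\ve)W$, a nested menu of at most $\log_2\log_2(1/\ve)$ tariffs earns at least $(1-50\ve)W$.
\end{theorem}

Several remarks are in order. First, the empty menu has gap $W$, so the factor $50$ between the two gaps holds for large $\ve$ as well. In that range the useful guarantee is the $1/5.2$ of \citet{MS21}, which menus of tariffs inherit. Second, the theorem assumes no regularity, boundedness or finite variance. Third, we have not optimized the constant. The menu is built from the distributions and $n$ statistics of a good mechanism, and we do not address its efficient computation.

\begin{theorem}\label{thm:single}
Let $0<\ve<1$. If some mechanism earns at least $(1-\ve)W$, then a single tariff earns at least $(1-17\ve\ln(e/\ve))W$.
\end{theorem}

This gives a converse to the classical limit theorems. Along any sequence of instances, the firm can asymptotically extract the full welfare if and only if it can do so with one tariff.

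\subsection{Upper Bound on the Guarantee}

No bounded number of tariffs achieves a constant factor.

\begin{theorem}\label{thm:tiers}
There is an absolute constant $r_0$ with the following property. For all integers $K\ge1$ and $r\ge r_0$ and all $0<\ve\le\exp(-r^{3K})$, there is a costless instance on which some mechanism earns at least $(1-\ve)W$, but every menu of $K$ tariffs, nested or not, earns at most $(1-\frac{\sqrt r}{120}\ve)W$.
\end{theorem}

Fixing a large $r$ shows that any guarantee of the form $(1-C\ve)W$ requires $\Omega(\log\log(1/\ve))$ tariffs.

\section{Multiple Customers}\label{sec:multi}

Now let there be $m$ additive customers and one unit of each item. The net valuations $X_{bi}$, for customer $b$ and item $i$, are all independent and have finite means. Let $W=\sum_i\bE\max_bX_{bi}^+$. Mechanisms must be Bayesian incentive compatible and interim individually rational.

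In \emph{separate auctions with entry fees}, each item is sold through its own Bayesian incentive compatible auction, using all customers' reports for that item. Each customer also decides, along with her report, whether to pay a personal entry fee. If she declines, she pays nothing and the items she wins stay unsold. It is an equilibrium to report truthfully and to enter exactly when one's interim surplus covers the fee.

\begin{theorem}\label{thm:multi}
Let $0<\ve<1$. For any $m$ and $n$, if some mechanism earns at least $(1-\ve)W$, then separate auctions with entry fees can earn at least $(1-11\ve\ln(e/\ve))W$.
\end{theorem}

We leave open whether menus of fees can remove the logarithm when $m>1$.

\bigskip
\begin{center}\Large\bf Supplementary Materials\end{center}

\section{Lower Bounds on the Rent}\label{sec:tools}

Fix a single-customer mechanism. Extend its utility to all $y\in\bR^n$ by
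\[
u(y)=\max\Big\{0,\ \sup_X\big(y\cdot q(X)-t(X)\big)\Big\}.
\]
This function is finite, convex and nonnegative, and $R=\bE\,u(X)$. Its right partial derivatives $\partial_iu$ lie in $[0,1]$ and satisfy $\partial_iu(X)\ge q_i(X)$. Define
\[
\delta_i(s)=1-\bE\,\partial_iu(s,X_{-i}),\qquad \ell_i=\bE[X_i^+\delta_i(X_i)],\qquad S_i(s)=\bE[X_i^+;X_i\le s].
\]
The function $\delta_i$ is nonincreasing and right-continuous. It follows that
\begin{equation}\label{eq:ell}
\sum_i\ell_i\le L,\qquad \delta_i(s)S_i(s)\le\ell_i\quad\text{for all }s.
\end{equation}

\subsection{Entry Fees and Exponential Tilts}

A \emph{monotone sum} is a random variable $Z=\sum_ih_i(X_i)$ in which each $h_i$ is nonnegative, nondecreasing and integrable. For $\theta,\tau>0$, define
\[
\psi_Z(\theta)=\ln\bE\,e^{-\theta(Z-\bE Z)}\ge0,\qquad D_\tau(Z)=\inf_{\theta>0}\frac{\psi_Z(\theta)+\tau}{\theta}.
\]
The \emph{$\theta$-tilt} of $Z$ is the product measure $Q$ with $dQ_i\propto e^{-\theta h_i}dP_i$. Its densities are bounded and nonincreasing, so its marginal CDFs are at least $F_i$.

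\begin{lemma}\label{lem:chernoff}
Let $Z$ be a monotone sum.

(a) For $\theta,\lambda>0$, let $\kappa_i=-\theta^{-1}\ln\bE\,e^{-\theta h_i(X_i)}\le\bE\,h_i(X_i)$, and let
\[
f=\sum_i\kappa_i-\lambda/\theta=\bE Z-(\psi_Z(\theta)+\lambda)/\theta .
\]
Then $\bP[Z<f]\le e^{-\lambda}$, and $\bP[Z-h_i(X_i)<f-\kappa_i]\le e^{-\lambda}$ for each $i$. Moreover, $\bE(Z-f)^+\le(\psi_Z(\theta)+\lambda+e^{-\lambda})/\theta$.

(b) For all $\tau,\xi>0$, some tilt $Q$ has $\KL(Q\|P)\le\tau$ and $\bE Z-\bE_QZ\ge D_\tau(Z)-\xi$.
\end{lemma}

\begin{proof}
(a) We have $\bE\,e^{\theta(f-Z)}=e^{-\lambda}$, and the same holds with coordinate $i$ removed. Markov's inequality gives the probability bounds. For the last bound, use $(Z-f)^+\le Z-f+e^{\theta(f-Z)}/\theta$.

(b) Write $\psi=\psi_Z$. The $\theta$-tilt has $\bE Z-\bE_QZ=\psi'(\theta)$ and $\KL(Q\|P)=\theta\psi'(\theta)-\psi(\theta)$. The latter is continuous in $\theta$ and tends to $0$ as $\theta\to0$. If it equals $\tau$ at some $\theta$, then $\psi'(\theta)=(\psi(\theta)+\tau)/\theta\ge D_\tau(Z)$. Otherwise it stays below $\tau$, and we take $\theta$ large and use $\psi'(\theta)\ge\psi(\theta)/\theta\ge D_\tau(Z)-\tau/\theta$.
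\end{proof}

We use Harris's inequality, which says that nondecreasing functions of independent variables are nonnegatively correlated. Given markups $p$, let $Z=\sum_i(X_i-p_i)^+$ and charge the fee $f^+$, with $f$ from part (a). The customer leaves only on the decreasing event $\{Z<f\}$, which costs at most $e^{-\lambda}W$ in welfare by Harris's inequality. The gap of this tariff is therefore at most
\begin{equation}\label{eq:tariff}
\sum_i\bE[X_i^+;X_i<p_i]+e^{-\lambda}W+\frac{\psi_Z(\theta)+\lambda+1}{\theta}.
\end{equation}

\subsection{Shifting the Valuations Downward}

A \emph{chain} is a sequence $P=Q^0,Q^1,\dots,Q^M$ of product measures with bounded densities with respect to $P$, whose marginal CDFs satisfy $G_i^0\le G_i^1\le\dots\le G_i^M$. A \emph{hybrid at step $l$} is a product measure that takes each marginal from either $Q^{l-1}$ or $Q^l$.

\begin{lemma}\label{lem:chain}
Suppose that $\bE_H\partial_iu(s,X_{-i})\ge a_i^l(s)$ for all $i,s,l$ and all hybrids $H$ at step $l$. Then
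\[
R\ge\sum_{l=1}^M\sum_i\int\big(G_i^l(s)-G_i^{l-1}(s)\big)\,a_i^l(s)\,ds.
\]
\end{lemma}

\begin{proof}
Pass from $Q^{l-1}$ to $Q^l$ one coordinate at a time. By Fubini's theorem, replacing coordinate $i$ of the current hybrid $H$ lowers the expectation of $u$ by exactly $\int(G_i^l-G_i^{l-1})(s)\,\bE_H\partial_iu(s,X_{-i})\,ds$. The expectation starts at $R$ and stays nonnegative.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $\KL(H\|P)\le T$ and $\delta_i(s)\le e^{-2T}/4$, then $\bE_H\partial_iu(s,X_{-i})\ge1/2$.
\end{lemma}

\begin{proof}
Let $\beta=1-\bE_H\partial_iu(s,X_{-i})$. Toss a coin with success probability $1-\partial_iu(s,X_{-i})$. It succeeds with probability $\beta$ under $H$ and $\delta_i(s)$ under $P$. By data processing, $T\ge\beta\ln(1/\delta_i(s))-\ln2\ge2\beta(T+\ln2)-\ln2$.
\end{proof}

The next bound is the core of the paper. It says that the rent pays for the deviations at all scales simultaneously. We write $|\Lambda|$ for the length of an interval $\Lambda$.

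\begin{proposition}\label{prop:rent}
Let $\tau_1,\dots,\tau_J>0$ and $T_k=\tau_1+\dots+\tau_k$. For each $i$, let $\Lambda_{i1},\dots,\Lambda_{iJ}$ be disjoint, possibly empty, intervals in $[0,\infty)$ with $\delta_i\le e^{-2T_k}/4$ on $\Lambda_{ik}$. Let $Y_k=\sum_i|\Lambda_{ik}\cap(-\infty,X_i]|$. Then
\[
\sum_{k=1}^JD_{\tau_k}(Y_k)\le2R.
\]
\end{proposition}

\begin{proof}
Fix $\xi>0$. Let $\tilde Q^k$ be the tilt of $Y_k$ given by Lemma~\ref{lem:chernoff}(b) with $\tau=\tau_k$, with marginal CDFs $\tilde G_i^k$ and densities $g_{ik}$. Define a chain by $G_i^l=\max_{k\le l}\tilde G_i^k$.

On any interval, the increment of $G_i^l$ lies between the smallest and largest increments of the $\tilde G_i^k$, $k\le l$. Hence $Q_i^l$ has a density between $\min_{k\le l}g_{ik}$ and $\max_{k\le l}g_{ik}$. The function $\varphi(z)=z\ln z-z+1$ is convex and nonnegative, and relative entropy is the $P_i$-integral of $\varphi$ of the density. Therefore
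\[
\KL(Q_i^l\|P_i)\le\sum_{k\le l}\KL(\tilde Q_i^k\|P_i),
\]
and every hybrid at step $l$ has relative entropy at most $T_l$.

By Lemma~\ref{lem:entropy}, we may take $a_i^l=1/2$ on $\bigcup_{k\ge l}\Lambda_{ik}$ and $a_i^l=0$ elsewhere. On $\Lambda_{ik}$, the steps $l\le k$ telescope to $G_i^k-F_i\ge\tilde G_i^k-F_i$. Lemma~\ref{lem:chain} gives
\[
2R\ge\sum_k\sum_i\int_{\Lambda_{ik}}(\tilde G_i^k-F_i)\,ds=\sum_k\big(\bE Y_k-\bE_{\tilde Q^k}Y_k\big)\ge\sum_kD_{\tau_k}(Y_k)-J\xi.\qedhere
\]
\end{proof}

\section{Missing Proof from Section~\ref{sec:iid}}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $\sigma_s$ be the standard deviation of $(X-s)^+$, and let $\psi_s=\psi_{(X-s)^+}$. By dominated convergence, $\psi_s''(\theta)\to\sigma_s^2$ as $\theta\downarrow0$. Hence $\psi_s(\theta)=(\sigma_s^2/2+o(1))\theta^2$ and $\psi_s'(\theta)=(\sigma_s^2+o(1))\theta$.

For the tariff, apply \eqref{eq:tariff} with markups $p_*$ and $\lambda=\frac12\ln n$. The first term is zero and the second is $O(\sqrt n)$. With $\theta=A\sqrt{\ln n/n}$, the third is $(A\sigma_*^2/2+1/(2A)+o(1))\sqrt{n\ln n}$. The infimum of this coefficient over $A>0$ is $\sigma_*$.

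For the converse, we may assume that $\sigma_*>0$ and that the mechanism has gap $O(\sqrt{n\ln n})$. Fix $s>p_*$ with $\sigma_s>0$, and fix $0<\alpha<\alpha'<1$. Since $S_i(s)$ is a positive constant, \eqref{eq:ell} gives $\frac1n\sum_i\delta_i(s)=O(\sqrt{\ln n/n})$.

Use the one-step chain given by the tilt of $\sum_i(X_i-s)^+$ with $\theta=\sigma_s^{-1}\sqrt{\alpha\ln n/n}$. For any hybrid $H$ and any $i$, the variable $\ln(dH_{-i}/dP_{-i})$ has mean at most $(\alpha/2+o(1))\ln n$ and variance $O(\ln n)$ under $H$. By Chebyshev's inequality, it exceeds $\frac{\alpha'}2\ln n$ with $H$-probability $o(1)$, uniformly in $H$ and $i$. So for all $y\ge s$,
\[
\bE_H\partial_iu(y,X_{-i})\ge1-o(1)-n^{\alpha'/2}\delta_i(s).
\]
The average of the right side over $i$ tends to $1$. Since $\int_s^\infty(G_i^1-F_i)\,dy=\psi_s'(\theta)$, Lemma~\ref{lem:chain} yields
\[
R\ge(1-o(1))\,n\psi_s'(\theta)=(1-o(1))\,\sigma_s\sqrt{\alpha n\ln n}.
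\]
Now let $\alpha\uparrow1$ and $s\downarrow p_*$.
\end{proof}

\section{Proofs of the Guarantees from Section~\ref{sec:free}}

Throughout this section, fix a mechanism with $R+L\le\ve W$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $p_i=\min\{s\ge0:\delta_i(s)\le1/16\}$, with $\min\emptyset=\infty$, and let $Z=\sum_i(X_i-p_i)^+$. The first term of \eqref{eq:tariff} is at most $16\sum_i\ell_i\le16L$. Proposition~\ref{prop:rent} with $J=1$ gives $D_{\ln2}(Z)\le2R$. Take $\lambda=\ln(1/\ve)$. The infimum over $\theta$ of the last term of \eqref{eq:tariff} is $D_{\lambda+1}(Z)\le\frac{\lambda+1}{\ln2}D_{\ln2}(Z)\le3(\lambda+1)R$. Finally, $16L+\ve W+3(\lambda+1)R<17\ve(\lambda+1)W$.
\end{proof}

We turn to Theorem~\ref{thm:main}. We cut each item's range of valuations into layers, and Proposition~\ref{prop:rent} pays for a fee on each layer. One obstacle remains. A rare low valuation for an item can itself be what drives the customer out of a tariff, so we must control her choice \emph{conditionally} on that valuation. This requires an allowance in each fee that covers any one item. To keep the allowances small, we defer parts of some layers to later tariffs.

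\subsection{The Markups}

Let $N_k=2^{2^{k-1}}$, $\tau_k=\ln N_k$ and $T_k=\tau_1+\dots+\tau_k$. Then
\[
N_{k+1}=N_k^2,\qquad T_k=2\tau_k-\ln2,\qquad e^{-2T_k}/4=N_k^{-4}.
\]
Let $J$ be the largest integer with $N_J^4\le4/\ve$. Then $J\ge1$, and $2^{J+1}\le\log_2(4/\ve)\le2\log_2(1/\ve)$, so $J\le\log_2\log_2(1/\ve)$.

Let $B_i=\ell_i+\ve\mu_i/4$, and define the \emph{target markups}
\[
\bar p_{ik}=\min\{s\ge0:S_i(s)\ge N_k^4B_i\},\qquad k=1,\dots,J+1.
\]
We set $\bar p_{ik}=\infty$ if no such $s$ exists or if $\mu_i=0$. By the choice of $J$, we have $\bar p_{i,J+1}=\infty$. Let $\rho_i=\bP[X_i\le\bar p_{i1}]>0$. Then
\begin{align}
\delta_i(s)&\le N_k^{-4}\quad\text{for }s\ge\bar p_{ik},\label{eq:t1}\\
\bE[X_i^+;X_i<\bar p_{ik}]&\le N_k^4B_i,\label{eq:t2}\\
\bP[X_i<\bar p_{ik}]&\le N_k^4\rho_i/16.\label{eq:t3}
\end{align}
Here \eqref{eq:t1} follows from \eqref{eq:ell}, and \eqref{eq:t2} follows from the definition. For \eqref{eq:t3}, note that $S_i(s)/F_i(s)=\bE[X_i^+\mid X_i\le s]$ is nondecreasing in $s$. For $\bar p_{i1}\le s<\bar p_{ik}$, this gives $16B_i/\rho_i\le N_k^4B_i/F_i(s)$. If there is no such $s$, then \eqref{eq:t3} is immediate.

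Write $e_i(a,b)=\int_a^b\bP[X_i>s]\,ds$. We define markups $p_{ik}\le\bar p_{ik}$ and \emph{allowances} $d_k$ recursively. Start with $p_{i1}=\bar p_{i1}$, and do the following for $k=1,\dots,J$.
\begin{enumerate}
\item Let $w_{ik}=e_i(p_{ik},\bar p_{i,k+1})$.
\item If $k<J$, let $d_k$ be the least $d\ge0$ such that $\sum_{i:w_{ik}>d}\rho_i\le N_k^{-25}$. Let $d_J=\max_iw_{iJ}$. Put $O_k=\{i:w_{ik}>d_k\}$.
\item For $i\notin O_k$, let $p_{i,k+1}=\bar p_{i,k+1}$. For $i\in O_k$, choose $p_{i,k+1}\in[p_{ik},\bar p_{i,k+1})$ with $e_i(p_{ik},p_{i,k+1})=d_k$.
\end{enumerate}
The markups are nondecreasing in $k$, and $p_{i,J+1}=\infty$. We also have $e_i(p_{ik},p_{i,k+1})\le d_k$ for all $i$ and $k$.

\subsection{The Rent Pays for the Allowances}

\begin{lemma}\label{lem:allow}
$\sum_{k=1}^Jd_k\le24R$.
\end{lemma}

\begin{proof}
\emph{Step 1: blocks.} Fix $k$ with $d_k>0$, and consider an item with $w_{ik}\ge d_k$. Let $j\le k$ be the last index with $p_{ij}=\bar p_{ij}$. The item belongs to $O_j,\dots,O_{k-1}$, so
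\begin{equation}\label{eq:block}
e_i(\bar p_{ij},\bar p_{i,k+1})\ge d_j+\dots+d_k.
\end{equation}
If $k<J$, then by the minimality of $d_k$ these items have total weight $\sum\rho_i>N_k^{-25}$. There are only $k\le N_k$ choices of $j$. So there are an index $j(k)$ and a set $I(k)$ of items, all satisfying \eqref{eq:block} with $j=j(k)$, whose total weight exceeds $N_k^{-26}$. If $k=J$, let $I(k)$ consist of any one item with $w_{iJ}=d_J$, and let $j(k)$ be its index $j$.

Take the largest $k$ with $d_k>0$, and form the block $\{j(k),\dots,k\}$. Repeat among the indices below $j(k)$. This covers all positive allowances by disjoint blocks. Split the blocks into three classes by taking every third one. It suffices to show that the allowances in each class sum to at most $8R$.

List the blocks of one class in increasing order as $\{j_l,\dots,k_l\}$, $l=1,\dots,M$. Then $j_{l+1}\ge k_l+3$. Write $I_l=I(k_l)$ and $\omega_l=\sum_{i\in I_l}\rho_i$.

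\emph{Step 2: a chain.} Let $\alpha_{li}=\rho_i/(2\omega_l)$ for $i\in I_l$, and $\alpha_{li}=0$ otherwise. Thus $\sum_i\alpha_{li}=1/2$. Let $A_{li}=\max_{l'\le l}\alpha_{l'i}$, with $A_{0i}=0$. Let $\hat P_i$ be $P_i$ conditioned on $X_i\le\bar p_{i1}$, and put
\[
Q_i^l=(1-A_{li})P_i+A_{li}\hat P_i .
\]
This is a chain, and $G_i^l(s)-F_i(s)=A_{li}\bP[X_i>s]$ for $s\ge\bar p_{i1}$.

The density $g$ of $(1-\alpha)P_i+\alpha\hat P_i$ is at most $1+\alpha/\rho_i$, and $\bE_{P_i}\ln g\le0$ by Jensen's inequality. So this mixture has relative entropy at most $\alpha\ln(1+\alpha/\rho_i)$. Every block but the last has $k_l<J$. Hence, for $2\le l\le M$,
\[
\KL(Q^{l-1}\|P)\le\sum_{l'<l}\tfrac12\ln\Big(1+\frac1{2\omega_{l'}}\Big)\le13\sum_{l'<l}\tau_{k_{l'}}\le13\cdot\tfrac87\,\tau_{k_{l-1}}\le15\,\tau_{k_{l-1}}\le T_{j_l}.
\]
The last inequality uses $T_{j_l}=2\tau_{j_l}-\ln2\ge16\tau_{k_{l-1}}-\ln2$. The bound $\KL(Q^{l-1}\|P)\le T_{j_l}$ is trivial for $l=1$. By \eqref{eq:t1} and Lemma~\ref{lem:entropy}, we get $\bE_{Q^{l-1}}\partial_iu(s,X_{-i})\ge1/2$ for $s\ge\bar p_{ij_l}$.

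Next, $Q_i^l\ge(1-\alpha_{li})Q_i^{l-1}$ as measures, because $1-A_{li}\ge(1-\alpha_{li})(1-A_{l-1,i})$ and $A_{li}\ge A_{l-1,i}$. Since $\prod_i(1-\alpha_{li})\ge1/2$, every hybrid at step $l$ is at least $\frac12Q^{l-1}$ as a measure. We may therefore take $a_i^l(s)=\frac14\one[s\ge\bar p_{ij_l}]$ in Lemma~\ref{lem:chain}.

\emph{Step 3: summation.} For each $i$, the intervals $[\bar p_{ij_l},\bar p_{i,k_l+1})$ are disjoint. On the $l$-th of them, steps $1,\dots,l$ all count and telescope. By \eqref{eq:block},
\[
R\ge\frac14\sum_l\sum_iA_{li}\,e_i(\bar p_{ij_l},\bar p_{i,k_l+1})\ge\frac18\sum_l(d_{j_l}+\dots+d_{k_l}).\qedhere
\]
\end{proof}

\subsection{The Fees}

Let $Z_k=\sum_i|[p_{ik},p_{i,k+1})\cap(-\infty,X_i]|$. Split the layer $[p_{ik},p_{i,k+1})$ into two parts. The \emph{regular} part $\Lambda_{ik}$ consists of the points that are at least $\bar p_{ik}$. The \emph{deferred} part is the rest, and we denote its length by $y_{ik}$. Put
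\[
h_{ik}(X_i)=|\Lambda_{ik}\cap(-\infty,X_i]|,\qquad Y_k=\sum_ih_{ik}(X_i).
\]
By \eqref{eq:t1} and Proposition~\ref{prop:rent},
\begin{equation}\label{eq:regular}
\sum_kD_{\tau_k}(Y_k)\le2R.
\end{equation}

A deferred part is nonempty only if $k\ge2$ and $i\in O_{k-1}$. It contributes its full length to $Z_k$ unless $X_i<\bar p_{ik}$. By \eqref{eq:t3},
\[
\sum_{i\in O_{k-1}}\bP[X_i<\bar p_{ik}]\le\zeta_k:=N_{k-1}^{-17}/16 .
\]
Set $\zeta_1=0$. We have $(1-\zeta_k)y_{ik}+\bE\,h_{ik}(X_i)\le e_i(p_{ik},p_{i,k+1})\le d_k$, and hence
\begin{equation}\label{eq:one}
y_{ik}+\bE\,h_{ik}(X_i)\le\tfrac{25}{24}d_k .
\end{equation}

Choose $\theta_k$ with $(\psi_{Y_k}(\theta_k)+\tau_k)/\theta_k\le D_{\tau_k}(Y_k)+\ve W/(20J)$. Let $\tilde f_k$ and $\kappa_{ik}$ be given by Lemma~\ref{lem:chernoff}(a) for $Y_k$, with $\theta=\theta_k$ and $\lambda=9\tau_k$. Define
\[
f_k=\Big(\tilde f_k+\sum_iy_{ik}-\tfrac{25}{24}d_k\Big)^+.
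\]

\begin{lemma}\label{lem:fee}
For all $i$ and $k$, we have $\bP[Z_k<f_k\mid X_i]\le N_k^{-9}+\zeta_k$. Moreover,
\[
\sum_k\bE(Z_k-f_k)^+\le45R+\ve W/2 .
\]
\end{lemma}

\begin{proof}
Consider the event that $Y_k-h_{ik}(X_i)\ge\tilde f_k-\kappa_{ik}$ and that the deferred parts of all items other than $i$ contribute in full. It is independent of $X_i$, and it fails with probability at most $N_k^{-9}+\zeta_k$. On this event, $Z_k\ge\tilde f_k+\sum_{i'}y_{i'k}-(\kappa_{ik}+y_{ik})$. Together with \eqref{eq:one} and $Z_k\ge0$, this gives $Z_k\ge f_k$.

Since $Z_k\le Y_k+\sum_iy_{ik}$, we have $(Z_k-f_k)^+\le(Y_k-\tilde f_k)^++\frac{25}{24}d_k$. Since $e^{-9\tau_k}\le\tau_k$, Lemma~\ref{lem:chernoff}(a) gives $\bE(Y_k-\tilde f_k)^+\le10(\psi_{Y_k}(\theta_k)+\tau_k)/\theta_k$. Summing over $k$ and using \eqref{eq:regular} and Lemma~\ref{lem:allow} gives the bound $20R+\ve W/2+25R$.
\end{proof}

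\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j=1,\dots,J$, let tariff $j$ have markups $p_{ij}$ and fee $f_j+\dots+f_J$. This menu is nested. The customer's surplus from tariff $j$ is $\sum_{k=j}^J(Z_k-f_k)$. Treat leaving as option $J+1$. We let her choose the first optimal option and buy items when indifferent; breaking ties in the firm's favor can only earn more.

Her surplus is at most $\sum_k(Z_k-f_k)^+$. By Lemma~\ref{lem:fee}, the rent of the menu is at most $45R+\ve W/2$.

She never buys an item with $X_i<0$. Suppose that $X_i\in[\bar p_{ij},\bar p_{i,j+1})$. If $Z_k\ge f_k$ for all $k\ge j$, then she chooses one of the tariffs $1,\dots,j$, and she buys item $i$ because $X_i\ge\bar p_{ij}\ge p_{ij}$. So item $i$ goes unsold only if $X_i<\bar p_{i1}$, or if some $k$ has both $Z_k<f_k$ and $X_i<\bar p_{i,k+1}$. By \eqref{eq:t2} and Lemma~\ref{lem:fee}, the welfare lost on item $i$ is at most
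\[
16B_i+\sum_{k=1}^J(N_k^{-9}+\zeta_k)N_{k+1}^4B_i\le\Big(16+\frac{17}{16}\sum_{k\ge1}\frac1{N_k}\Big)B_i\le17B_i .
\]
Here we used $N_{k+1}^4=N_k^8=N_{k-1}^{16}$ and $\sum_k1/N_k<0.82$. Since $\sum_iB_i\le L+\ve W/4$, the gap of the menu is at most
\[
45R+17L+\tfrac{19}4\ve W\le50\ve W.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiers}}

The numerical inequalities below hold for all $K\ge1$ once $r\ge r_0$. Let $t_j=r^{K+j}$ and $n_0=16(K+1)t_{2K+1}$. There are $2K$ groups of $n_0$ items. Each item in group $j$ is worth $H_j$ or $H_j+a_j$ with equal probability, where
\[
H_j=e^{t_j}/n_0,\qquad a_j=(n_0t_j)^{-1/2}.
\]
Group $j$ has welfare at most $e^{t_j}+\sqrt{n_0}\le2e^{t_j}$. The groups together thus have welfare at most $4K\exp(r^{3K})\le6K/\ve$. Add one item with a deterministic valuation, chosen so that $\ve W=6K$.

\emph{A good mechanism.} Sell the last item at its valuation, and sell each group as a separate bundle. Apply \eqref{eq:tariff} to group $j$ with zero markups and $\lambda=t_j$. Hoeffding's lemma gives $\psi(\theta)\le n_0a_j^2\theta^2/8$. The best $\theta$ then bounds the gap on this group by $2+a_j\sqrt{n_0(t_j+1)/2}\le3$. The total gap is at most $6K=\ve W$.

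\emph{Menus of $K$ tariffs.} Consider such a menu, with rent $R$ and welfare loss $L$. We show that its gap is at least $K\sqrt r/20=\frac{\sqrt r}{120}\ve W$, so we may assume $L\le K\sqrt r$. Count leaving as a tariff with infinite markups, which makes $K+1$ options. Let $P_o$ be the probability that option $o$ is chosen.

The $2K$ \emph{windows} $(e^{-t_{j+1}/2},e^{-t_j/2}]$ are disjoint, and the largest $P_o$ lies in none of them. So at least $K$ windows contain no $P_o$. Fix such an empty window $j$.

Call an option \emph{heavy} if it prices at least $n'=n_0/(2K+2)=8t_{2K+1}$ items of group $j$ above $H_j$. By Hoeffding's inequality, at least a quarter of those items have valuation $H_j$, except with probability $e^{-n'/8}$. A heavy option $o$ therefore satisfies
\[
K\sqrt r\ge L\ge(P_o-e^{-t_{2K+1}})\frac{H_jn'}4=(P_o-e^{-t_{2K+1}})\frac{e^{t_j}}{8K+8}.
\]
This forces $P_o\le e^{-t_j/2}$. Since the window is empty, in fact $P_o\le e^{-t_{j+1}/2}$.

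Some $n_0/2$ items of group $j$ are priced at most $H_j$ by every option that is not heavy. Such an item is bought unless a heavy option is chosen, so it satisfies
\[
\delta_i(H_j)\le2(K+1)e^{-t_{j+1}/2}\le e^{-t_{j+1}/3}/4 .
\]
Apply Proposition~\ref{prop:rent} to the empty windows in increasing order. Take $\tau_j=t_{j+1}/12$, so that $2T_j\le t_{j+1}/3$. Take $\Lambda_{ij}=[H_j,H_j+a_j)$ for the items just selected, and $\Lambda_{ij}=\emptyset$ for all others.

Then $Y_j$ is $a_j$ times the number of heads in $n_0/2$ fair coins. Let $Q$ lower each probability of heads by $z=\sqrt{\tau_j/(2n_0)}\le1/2$. Then $\KL(Q\|P)\le2n_0z^2=\tau_j$. The variational inequality $\theta(\bE Y_j-\bE_QY_j)\le\KL(Q\|P)+\psi_{Y_j}(\theta)$ gives
\[
D_{\tau_j}(Y_j)\ge n_0a_jz/2=\sqrt{r/96}.
\]
Hence $R\ge\frac K2\sqrt{r/96}\ge K\sqrt r/20$. \qed

\section{Missing Proof from Section~\ref{sec:multi}}

With several customers, interim allocation probabilities can be far below $1$, so Lemma~\ref{lem:entropy} does not apply. We first prove a substitute for a single-customer mechanism.

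\begin{lemma}\label{lem:mix}
Let $\tau>0$ and $0<\eta<1$, and let $a_i$ be measurable with $0\le a_i\le(1-\delta_i-\eta)^+$. Then $Z=\sum_i\int_0^{X_i^+}a_i(s)\,ds$ satisfies $D_\tau(Z)\le e\,(1+\tau+\ln(1/\eta))\,R$.
\end{lemma}

\begin{proof}
Let $k=\tau+\ln(1/\eta)$ and $\gamma=1/(k+1)$. Take the tilt $Q$ of $Z$ from Lemma~\ref{lem:chernoff}(b), with marginal densities $g_i$. Use the one-step chain $Q_i^1=(1-\gamma)P_i+\gamma Q_i$.

Let $\phi(z)=(1-\gamma+\gamma z)^{-k}$ for $z\ge0$. Bernoulli's inequality gives $(1-\gamma+\gamma z)^{k+1}\ge z$. Hence
\[
\phi''(z)=(1-\gamma)(1-\gamma+\gamma z)^{-k-2}\le1/z .
\]
Comparing second derivatives and expanding at $z=1$, we get $\phi(z)\le1-k\gamma(z-1)+(z\ln z-z+1)$. Thus $\bE\,\phi(g_i)\le1+\KL(Q_i\|P_i)$.

For any hybrid $H$, the density $g=dH_{-i}/dP_{-i}$ therefore has $\bE\,g^{-k}\le e^\tau$. By Markov's inequality, $\bP[g<1/e]\le e^{\tau-k}=\eta$. It follows that $\bE_H\partial_iu(s,X_{-i})\ge(1-\delta_i(s)-\eta)^+/e\ge a_i(s)/e$. Lemma~\ref{lem:chain} now gives $R\ge\frac\gamma e(\bE Z-\bE_QZ)\ge\frac\gamma e(D_\tau(Z)-\xi)$ for every $\xi>0$.
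\end{proof}

We also use Border's theorem \citep{Bor91}, in its asymmetric form \citep{CKM13}. For independent types $X_b$, measurable functions $y_b:\bR\to[0,1]$ are the interim allocation probabilities of a single-item allocation rule if and only if
\[
\sum_b\bE[y_b(X_b);X_b\in A_b]\le\bP[X_b\in A_b\text{ for some }b]
\]
for all measurable sets $A_b$. (Null sets of types can be corrected without affecting the other customers' interim allocations.) Writing $z=\sum_b\bP[X_b\in A_b]$, the right side is at least $1-e^{-z}\ge z/(1+z)$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
In the given mechanism, customer $b$ faces an interim single-customer mechanism. Let $R_b$ be its rent and $\delta_{bi}$ its functions from Section~\ref{sec:tools}. Let $\pi_{bi}(s)$ be the probability that $b$ receives item $i$ given $X_{bi}=s$. This is nondecreasing on the support of $X_{bi}$. Extend it to $\bR$ by taking the supremum over support points at most $s$, and $0$ if there are none. Then $\pi_{bi}\le1-\delta_{bi}$. The profit is the realized expected welfare minus $\sum_bR_b$, so
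\begin{equation}\label{eq:given}
\sum_bR_b\le\ve W,\qquad\sum_{b,i}\bE[X_{bi}^+\pi_{bi}(X_{bi})]\ge(1-\ve)W .
\end{equation}

\emph{Step 1: removing a thin slice.} Let $K=2/\ve^2$ and $\eta=\ve/(1+K)\ge\ve^3/3$. Put
\[
a_{bi}(s)=(\pi_{bi}(s)-\eta)^+\one[s>0],\qquad\beta_i=\sum_b\bE[\min\{\pi_{bi}(X_{bi}),\eta\};X_{bi}>0]\le1 .
\]
Let $v_i$ be the largest $v>0$ with $\sum_b\bP[X_{bi}\ge v]\ge K$, and let $K_i\ge K$ be this sum at $v_i$. If there is no such $v$, set $v_i=0$ and $K_i=\infty$.

For $s>v_i$, we have $\sum_b\bP[X_{bi}>s]<K$, and hence $\sum_b\bP[X_{bi}>s]\le(1+K)\bP[\max_bX_{bi}>s]$. Integrating gives $\sum_{b,i}\bE(X_{bi}-v_i)^+\le(1+K)W$. The removed slice $\min\{\pi_{bi},\eta\}$ thus carries welfare at most $\sum_i\beta_iv_i+\eta(1+K)W$. By \eqref{eq:given},
\begin{equation}\label{eq:slice}
\sum_{b,i}\bE[X_{bi}^+a_{bi}(X_{bi})]+\sum_i\beta_iv_i\ge(1-2\ve)W .
\end{equation}

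\emph{Step 2: the auctions.} We resell the slice at markup $v_i$. Define the nondecreasing functions
\[
y_{bi}(s)=\frac1{1+\ve}\Big(a_{bi}(s)+\frac{\beta_i}{K_i}\one[s\ge v_i]\Big)\in[0,1].
\]
To check Border's condition for item $i$, fix sets $A_b$. Let $\Pi$ be the right side of the condition, and let $z$ be as above. If $z\le1/\ve$, then the terms $a_{bi}$ contribute at most $\Pi$, because $\pi$ is feasible. The other terms contribute at most $z/K\le(1+z)\Pi/K\le\ve\Pi$. If $z>1/\ve$, then all terms together contribute at most $\sum_b\bE[\pi_{bi}(X_{bi});X_{bi}>0]\le1\le(1+\ve)\Pi$. After division by $1+\ve$, the condition holds in both cases.

Sell item $i$ with interim allocations $y_{bi}$ and the net payments $sy_{bi}(s)-\int_0^{s^+}y_{bi}$ of \citet{Mye81}. Let $Z_b=\sum_i\int_0^{X_{bi}^+}a_{bi}(s)\,ds$. Customer $b$'s total interim surplus is at least $Z_b/(1+\ve)$. Her total net payment is $Y_b/(1+\ve)$, where
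\[
Y_b=\sum_i\Big(X_{bi}^+a_{bi}(X_{bi})+\frac{\beta_iv_i}{K_i}\one[X_{bi}\ge v_i]\Big)-Z_b .
\]
This is nonnegative and nondecreasing in her valuations. By \eqref{eq:slice}, $\sum_b\bE[Y_b+Z_b]\ge(1-2\ve)W$.

\emph{Step 3: the fees.} Let $\tau=\ln(1/\ve)$. Lemma~\ref{lem:chernoff}(a) provides $f_b\ge0$ with
\[
\bP[Z_b<f_b]\le\ve,\qquad f_b\ge\bE Z_b-D_\tau(Z_b)-\ve W/m .
\]
Charge customer $b$ the fee $f_b/(1+\ve)$. She enters whenever $Z_b\ge f_b$, which is an increasing event. By Harris's inequality, the profit is at least
\[
\frac{1-\ve}{1+\ve}\sum_b(f_b+\bE Y_b)\ge\frac{1-\ve}{1+\ve}\Big((1-3\ve)W-\sum_bD_\tau(Z_b)\Big).
\]
By Lemma~\ref{lem:mix} and \eqref{eq:given}, $\sum_bD_\tau(Z_b)\le e(1+\ln3+4\tau)\ve W$. The gap is therefore at most
\[
\big(5+e(1+\ln3)+4e\tau\big)\ve W\le11(1+\tau)\ve W.\qedhere
\]
\end{proof}

\end{document}
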